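\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\epsilon}
\newcommand{\DY}{{\rm DY}}
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\sla}[1]{#1\!\!\!/}
\begin{document}

\begin{center}
{\Large\bf Charged Current Charm Production beyond NNLO:\\[1mm]
The Gluon Channel at Threshold}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\large\underline{Abstract}}\\[2mm]
The gluon contribution to charm production in deep inelastic charged
current scattering is studied near the partonic threshold, in the
$\overline{\rm MS}$ fixed flavor scheme and at fixed $Q^2/m_c^2$. To all
orders in $\alpha_s$, the ratio of the gluon to the quark coefficient
function is the same for $F_1$, $F_2$ and $F_3$ and depends on the charm
mass only through $\Delta=(Q^2+m_c^2)/m_c$. In the planar limit it equals
the corresponding ratio for Drell--Yan production of a mass $\Delta$. The
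non-planar remainder is a Sudakov factor times a single-logarithmic
series, whose first two coefficients are calculated. Together with
published results this fixes all five threshold logarithms of the N$^3$LO
gluon coefficient function, with exact mass and color dependence, and all
those of the pure singlet one. The four highest gluonic logarithms are
given in closed form.

\bigskip\bigskip

\noindent
The extraction of the strange sea from neutrino dimuon data requires
control over the fusion process $W^+g\to c\bar s$, which competes with
$W^+s\to c$. The next-to-leading order (NLO) coefficient functions were
calculated by Gottschalk \cite{got}. Gl\"uck, Kretzer and Reya \cite{gkr}
brought them to their present $\overline{\rm MS}$ form and used them to
establish the perturbative stability of the fixed flavor scheme (FFS) at
that order. The NNLO corrections were obtained numerically in \cite{num}
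and, recently, analytically in \cite{ana}. Beyond NNLO the results known
to us are the non-singlet coefficient functions for $Q^2\gg m_c^2$
\cite{asy}, the leading high energy logarithms \cite{bmm}, and the
next-to-leading logarithmic threshold resummation in the quark channel
\cite{cm}. The last of these does not extend to the gluon channel, whose
threshold behavior is due to a soft \emph{antiquark}. Here we determine
that behavior at N$^3$LO.

We use the structure functions ${\cal F}_i^c$, $i=1,2,3$, of \cite{gkr},
set $|V_{cs}|=1$, and write
\begin{equation}
{\cal F}_i^c(x,Q^2)=\sum_k\int_\xi^1\frac{dz}{z}\,C_{i,k}(z)\,
f_k\Big(\frac{\xi}{z},\mu^2\Big),\qquad
\xi=x\Big(1+\frac{m_c^2}{Q^2}\Big),
\end{equation}
where $m_c$ is the pole mass. The label $k=q$ stands for the strange quark
and $k=g$ for the gluon. The pure singlet channel $k=q'$ refers to a light
quark or antiquark which does not couple to the $W$. The expansion
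parameter is $a=\alpha_s(\mu^2)/4\pi$ with $n_f=3$ light flavors. As usual
$C_A=N_c$, $C_F=(N_c^2-1)/2N_c$, $T_F=1/2$ and
$\beta_0=\frac{11}{3}C_A-\frac23n_f$, and we abbreviate
$C\equiv C_A-C_F$.

The threshold $z\to1$ corresponds to $N\to\infty$ for the moments
$\int_0^1dz\,z^{N-1}C_{i,k}(z)$. In each channel we keep the leading power
of $1/N$, with all its logarithms and its constant, at fixed $Q^2/m_c^2$.
Define
\begin{equation}
\Delta=\frac{Q^2+m_c^2}{m_c},\quad \bar N=Ne^{\gamma_E},\quad
L=\ln\bar N,\quad \mu_1^2=\frac{\Delta^2}{\bar N},\quad
\mu_2^2=\frac{\Delta^2}{\bar N^2},
\end{equation}
and
\begin{equation}
\frac{C_{i,g}}{C_{i,q}}=\frac{T_F}{N}\,\rho\,,\qquad
\frac{C_{i,q'}}{C_{i,q}}=\frac{T_F}{N^2}\,\rho'\,,\qquad
\rho=\sum_{n\ge1}a^n\rho_n\ .
\label{rho}
\end{equation}
Let $\rho^\DY$ and $\rho'^{\,\DY}$ be the same ratios for the inclusive
Drell--Yan (DY) production of a $W^+$ of invariant mass $\Delta$ which
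couples to $u\bar d$. Thus the channels $g\bar d$ and $q'\bar d$ are
divided by the channel $u\bar d$. They are known analytically through
N$^3$LO \cite{hnm,ddm}.

At large $N$ the diagonal splitting functions are $P_{kk}=-A_kL+B_k$
\cite{kor}, with $A_g-A_q=4Ca+\dots$ and
$B_g-B_q=(\beta_0-3C_F)a+\dots$\,. For a single quark flavor we write
$P_{qg}=T_F\,p/N$. Then $d\rho/d\ln\mu^2=-p-(P_{gg}-P_{qq})\rho$, so it
suffices to give the results at one scale, which we take to be
$\mu=\mu_1$.

We shall show that $\rho$ and $\rho'$ do not depend on $i$, that they
depend on $Q^2$ and $m_c$ only through $\Delta$, and that to all orders
\begin{equation}
\rho=\rho^\DY+e^{\cal S}\sum_{n\ge2}a^nd_n(L),\qquad
{\cal S}=\int_{\mu_2^2}^{\mu_1^2}\frac{d\nu^2}{\nu^2}\,
(A_g-A_q)\big(a(\nu^2)\big)\ln\frac{\nu^2}{\mu_2^2}\ .
\label{main}
\end{equation}
Here $d_n$ is a mass independent polynomial of degree at most $n-2$,
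whereas $\rho_n$ contains powers up to $L^{2n-1}$. Moreover $d_n$ is
suppressed by $1/N_c^2$ relative to $\rho_n$ at fixed $n_f/N_c$. The first
two polynomials are
\begin{equation}
d_2=\frac{4\zeta_3}{N_c},\qquad
d_3=\frac{4}{N_c}\Big[(\beta_0+3C_F)\,\zeta_3-5\,C\,\zeta_4\Big]L
+{\rm const}\ .
\label{d23}
\end{equation}
In the pure singlet channel
\begin{equation}
\rho'=\rho'^{\,\DY}-a^3\Big[\frac{8C_F\zeta_3}{N_c}\,L+{\rm const}\Big]
+{\cal O}(a^4)\ .
\label{ps}
\end{equation}
The third order gluon coefficient function is
\begin{equation}
C^{(3)}_{i,g}=\frac{T_F}{N}\Big[\rho_3+\rho_2\,C^{(1)}_{i,q}
+\rho_1\,C^{(2)}_{i,q}\Big]\ .
\label{c3}
\end{equation}
It involves the massive quark coefficient function only through NNLO,
where it is known \cite{ana}. Hence (\ref{main}) and (\ref{d23}) fix all
its terms $\ln^k(1-z)$, $k=1,\dots,5$. In the same way (\ref{ps}) fixes
all terms $(1-z)\ln^k(1-z)$, $k\ge1$, of $C^{(3)}_{i,q'}$.

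The derivation starts from the unfactorized partonic structure functions
$T_{i,k}$ in $4-2\ep$ dimensions. We use the standard expansion by
momentum regions, as organized in soft-collinear and heavy quark effective
theory \cite{scet}. For DY production the resulting bare factorization
formula is due to Broggio, Jaskiewicz and Vernazza \cite{bjv}, and our
first step adapts their argument to a massive quark.

Let $v$ be the velocity of the $W$--parton center of mass frame, and
$n,\bar n$ light-like vectors with $n+\bar n=2v$, the parton moving along
$n$. The final state has the squared mass $m_c^2+(Q^2+m_c^2)(1-z)/z$. Near
threshold it therefore consists of a charm quark almost at rest and of
soft radiation with energy $E_X=\Delta(1-z)/2$. The incoming parton has
the momentum $\Delta\,n/2$. Both values coincide with those in DY
production of a mass $\Delta$. In either process the moment becomes a sum
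over soft states with the weight $e^{-2\tau E_X}$, where $\tau=N/\Delta$.

Hard momenta are purely virtual. They include all closed charm loops, and
only produce the matching coefficients of the current and the three-flavor
coupling. Momenta collinear to $n$, of virtuality $\mu_1^2$, are virtual as
well. Soft momenta, of virtuality $\mu_2^2$, couple at leading power
through the product of Wilson lines $U=Y_u^\dagger Y_n$ at the position of
the current. Here $u$ is the direction $v$ of the outgoing charm quark, or
the direction $\bar n$ of the incoming antiquark for DY production. For an
incoming quark the collinear loops are scaleless, and
\begin{equation}
T_{i,q}=H_i\,S_q^u,\qquad
S_q^u=\frac1{N_c}\big\langle{\rm tr}\;U^\dagger(-2i\tau v)\,U(0)
\big\rangle ,
\label{tq}
\end{equation}
with a hard factor $H_i(Q^2,m_c^2)$. Operators are time ordered in the
amplitude and anti-time ordered in its conjugate.

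For an incoming gluon, flavor conservation requires a soft strange quark
field in the amplitude. Its least suppressed interaction is the
soft-collinear vertex ${\cal L}^{(1)}_{\xi q}$, which costs a factor
$(1-z)^{1/2}$. A soft quark field in the hard current would cost at least
$(1-z)^{3/2}$ \cite{scet,bjv}. The leading term of $T_{i,g}$ thus has one
insertion of ${\cal L}^{(1)}_{\xi q}$ on each side of the cut. Everything
else, including the current and the heavy quark Lagrangian, is needed at
leading power only.

The collinear fields do not couple to the line $u$, so the conversion of
the gluon into a quark is the same in both processes. It has a single spin
and color structure, $\sla\varepsilon_\perp T^b$, with the coefficient
\cite{lnsw}
\begin{gather}
f(\omega)=\frac{J}{\omega-i0},\qquad
J=1+c\,a_0\,(\Delta\omega-i0)^{-\ep}+\dots\,,\nonumber\\
c=-C\,e^{\ep\gamma_E}\,
\frac{\Gamma(1+\ep)\Gamma^2(-\ep)}{\Gamma(2-2\ep)}\,(2-4\ep-\ep^2)
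=-\frac{2C}{\ep^2}+{\cal O}(\ep^0)\ .
\label{jet}
\end{gather}
Here $a_0$ is the bare coupling, and $J$ is a power series in
$a_0(\Delta\omega-i0)^{-\ep}$. The variable $\omega$ is the $n$-projection
of the momentum emitted by the soft field $Y_n^\dagger s$, whose Fourier
transform along $n$ we call $\Psi(\omega)$. After the average over gluon
polarizations and the sum over soft states no transverse vector remains.
Since QCD conserves parity, the Dirac matrix between the two hard vertices
is then proportional to $\sla n$, just as for an incoming quark.
Consequently the hard factor is that of (\ref{tq}):
\begin{gather}
T_{i,g}=H_i\int d\omega\,d\omega'\,f(\omega)f^*(\omega')\,
S_g^u(\omega,\omega'),\nonumber\\
S_g^u\propto\frac{a_0}{\Delta\,(N_c^2-1)}
\Big\langle\big[\bar\Psi(\omega')T^bU^\dagger\big](-2i\tau v)\;\sla n\;
\big[UT^b\Psi(\omega)\big](0)\Big\rangle .
\label{tg}
\end{gather}
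The omitted normalization does not depend on $u$. The endpoint divergences
of the convolutions are regulated by $\ep$.

The hard factor cancels in $R\equiv(N/T_F)\,T_{i,g}/T_{i,q}$. By
dimensional analysis each collinear loop supplies a factor
$x_1=a_0\mu_1^{-2\ep}$, and each real or virtual soft loop a factor
$x_2=a_0\mu_2^{-2\ep}=x_1e^{\ep L}$. Thus
\begin{equation}
R=\sum_{k\ge0,\;j\ge1}r_{kj}(\ep)\,x_1^k\,x_2^j\ .
\label{reg}
\end{equation}
On the other hand, mass factorization at large $N$ reads
$T_{i,q}=C_{i,q}Z_{qq}$ and $T_{i,g}=C_{i,q}Z_{qg}+C_{i,g}Z_{gg}$, that
is,
\begin{equation}
R=\int_0^{\mu^2}\frac{d\nu^2}{\nu^2}\,p\,E+\rho\,E,\qquad
E\equiv\frac{Z_{gg}}{Z_{qq}}
=\exp\int_0^{\mu^2}\frac{d\nu^2}{\nu^2}\,(P_{gg}-P_{qq})\ .
\label{mf}
\end{equation}
The integrands are taken at the scale $\nu$ with the $(4-2\ep)$-dimensional
running coupling, and $\rho$ is regular at $\ep=0$. Equations (\ref{reg})
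and (\ref{mf}) show that $\rho$ is independent of $i$ and contains $Q^2$
and $m_c$ only through $\Delta$. The first term in (\ref{mf}) is
universal. Denoting the difference between charm and DY production by
$\delta$, we therefore have
\begin{equation}
\delta R=E\;\delta\rho\ .
\label{hom}
\end{equation}

Consider first the color structure of this difference. The identity
$T^bMT^b=T_F({\rm tr}\,M-M/N_c)$ turns the correlator in (\ref{tg}) into
$T_F$ times
\begin{equation}
N_c\,S_q^u\,\langle\bar\Psi\sla n\Psi\rangle
+\big\langle{\rm tr}(U^\dagger U)\;\bar\Psi\sla n\Psi\big\rangle_{\rm conn}
-\frac1{N_c}\big\langle\bar\Psi U^\dagger\sla n\,U\Psi\big\rangle .
\end{equation}
At fixed $a_0N_c$ and $n_f/N_c$, a connected correlator with $k$
fundamental color boundaries, not counting internal quark loops, is
${\cal O}(N_c^{2-k})$ \cite{thv}. The first term is thus
${\cal O}(N_c^2)$ and the other two are ${\cal O}(1)$. In the first term
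the only dependence on $u$ is the factor $S_q^u$, which cancels in $R$.
Hence $\delta R$, and by (\ref{hom}) also $\delta\rho$, is suppressed by
$1/N_c^2$ at every order. This includes the non-logarithmic terms.

Next we bound the number of logarithms. That the cancellation of poles
constrains expansions of the type (\ref{reg}) is an idea of Vogt and
collaborators \cite{vogt}, developed further in \cite{ben}. It is
particularly effective for the homogeneous relation (\ref{hom}). If there
is only one soft loop, it is the phase space integral of the antiquark,
and $U=1$. Therefore $\delta R$ contains only terms with $j\ge2$. Now put
\begin{gather}
{\cal K}=\exp\bigg[\Phi(\mu_2)-\Phi(\mu_1)
+\int_0^{\mu_1^2}\frac{d\nu^2}{\nu^2}\,(B_g-B_q)\bigg],\nonumber\\
\Phi(\mu)=\int_0^{\mu^2}\frac{d\nu^2}{\nu^2}\,(A_g-A_q)
\ln\frac{\mu^2}{\nu^2}\ .
\end{gather}
By construction ${\cal K}$ is a power series in $x_1$ and $x_2$ with
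$L$-independent coefficients,
\begin{equation}
{\cal K}=1+\frac{4C}{\ep^2}\,(x_2-x_1)-\frac{\beta_0-3C_F}{\ep}\,x_1
+\dots\ .
\label{k1}
\end{equation}
Splitting the integral $\Phi(\mu_2)$ at $\mu_1^2$ gives
${\cal K}=E\,e^{\cal S}$ for $\mu=\mu_1$. So
$\delta R/{\cal K}=e^{-\cal S}\delta\rho$ is finite as $\ep\to0$. Its
coefficient of $a^n$ is a linear combination of $e^{j\ep L}$ with
$j=2,\dots,n$, and is annihilated by $\prod_{j=2}^n(\partial_L-j\ep)$. In
the limit $\ep\to0$ this says $\partial_L^{\,n-1}d_n=0$, which proves
(\ref{main}).

To obtain $d_2$ and $d_3$ we need $\delta R$ with two soft loops. Replace
$f$ by $\omega^{-1}(\omega\bar N/\Delta)^{-\eta}$ on one side of the cut
and by $\omega^{-1}$ on the other, average over the two choices, and call
the result $x_2^2D(\eta,\ep)$. In the Appendix we show that $D$ is regular
at $\eta=\ep=0$, with
\begin{equation}
D(\eta,0)=D_0+D_1\eta+{\cal O}(\eta^2),\qquad
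D_0=\frac{4\zeta_3}{N_c},\qquad D_1=-\frac{5\zeta_4}{N_c}\ .
\label{D}
\end{equation}
Through third order,
$\delta R=x_2^2\,[D(0,\ep)+2c\,x_1D(\ep,\ep)]+\delta r_{03}\,x_2^3$. By
(\ref{jet}) and (\ref{k1}) the double pole cancels in the coefficient of
$x_1x_2^2$ in $\delta R/{\cal K}$, and so does the pole containing
$\partial_\ep D$. This coefficient is $\kappa/\ep+{\cal O}(1)$ with
$\kappa=(\beta_0-3C_F)D_0-4CD_1$. Inserting
$x_1=a(1-\beta_0a/\ep+\dots)$ we get
\begin{equation}
\frac{\delta R}{\cal K}=a^2D(0,\ep)\,e^{2\ep L}
+a^3\bigg\{\Big[\frac{\kappa-2\beta_0D_0}{\ep}+{\cal O}(1)\Big]e^{2\ep L}
+c_3(\ep)\,e^{3\ep L}\bigg\}+\dots\ .
\end{equation}
The three-loop soft quantity $c_3$ need not be calculated, because
finiteness fixes its pole. We find $d_2=D_0$ and
$d_3=(2\beta_0D_0-\kappa)L+{\rm const}$, which is (\ref{d23}).

In the pure singlet channel, flavor conservation requires two soft quark
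fields. Two insertions of ${\cal L}^{(1)}_{\xi q}$ in the amplitude exhaust
the leading power $1/N^2$. In DY production both lie on the leg $q'$, since
two gluons cannot produce a $W$. So $H_i$ again cancels in
$R'=(N^2/T_F)\,T_{i,q'}/T_{i,q}$, and the collinear factor is again common
to the two processes. A dependence on $u$ now needs three soft loops.
Hence $\delta R'$ starts with a multiple of $a^3e^{3\ep L}$. Mass
factorization, with $P_{gq}=2C_Fa/N+\dots$, gives
\begin{equation}
\delta\rho'=\delta R'-\delta\rho\;\frac{NZ_{gq}}{Z_{qq}}
=\delta R'+a^3\,\frac{2C_F}{\ep}\,D(0,\ep)\,e^{2\ep L}+{\cal O}(a^4)\ .
\end{equation}
Finiteness then implies $\delta\rho'=a^3(-2C_FD_0L+{\rm const})$, which is
(\ref{ps}).

For practical use we also work out the coefficients in (\ref{rho})
explicitly. As described in the Appendix, one finds at $\mu=\mu_1$
\begin{align}
\rho_1={}&-2L\ ,\nonumber\\
\rho_2={}&-\tfrac23\,CL^3-3C_FL^2
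-\big[12C_F+2C_A+2\zeta_2(C_A-3C_F)\big]L\nonumber\\
&-10C_F-4C_A-\tfrac23\,\zeta_3\,(17C_A-32C_F)\ ,
\label{r12}
\end{align}
and $\rho_3=\sum_k\rho_{3,k}L^k$ with the coefficients of Table 1.

The first line of (\ref{r12}) can be compared with \cite{gkr}. The three
functions $H_i^g$ given there all tend to
$\frac12\ln[\Delta^2(1-z)^2/\mu^2]$ as $z\to1$, which indeed yields
$\rho_1=-2L$. A check at third order is provided by the massless $F_2$ at
$Q^2=\mu_1^2$. Its bare ratio also has the form (\ref{reg}) \cite{vogt}.
The argument leading to (\ref{main}) then shows that its $\rho$ differs
from ours by $e^{\cal S}[-2a+{\cal O}(a^2L)+{\cal O}(a^3L^2)+\dots]$.
Table 1 and the massless quark coefficient function then give the
three-loop terms
\begin{equation}
n_f\Big[\tfrac{322}{27}\ln^5(1-z)
+\big(-\tfrac{1871}{18}+\tfrac{131}{81}n_f\big)\ln^4(1-z)\Big]
\end{equation}
of the massless gluon coefficient function, in agreement with \cite{vvm}.

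The threshold limit of $W^+g$ fusion at N$^3$LO is thus determined up to a
single number, the constant in $d_3$. That number is independent of $m_c$
and of the structure function, and it is suppressed by $1/N_c^2$. At any
order $a^n$, the terms left open in (\ref{main}) begin at $L^{2n-6}$, so
the five highest logarithms always follow from their DY counterparts. With
$n_f=5$ the same formulae hold for $W^+g\to t\bar b$.

These results are not a complete N$^3$LO calculation. The threshold
expansion is not uniform in $Q^2/m_c^2$ and requires at least
$1-z\ll m_c^2/(Q^2+m_c^2)$. Its impact on the strange sea remains to be
assessed in a fit. We have not extracted the number $\rho^\DY_{3,1}$ in
Table 1 from the electronic files of \cite{ddm}. Nor have we compared
$\rho_2$ with those of \cite{ana}; that comparison would test $d_2$
directly.

\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
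\section*{Appendix}

Let $l$ and $k$ be the momenta of the soft antiquark and of a soft gluon.
We write $k_+=n\cdot k$, $k_-=\bar n\cdot k$ and
$k^2=k_+k_--k_\perp^2$, and define
\[
\theta_l=l_\perp/l_+\,,\qquad \theta_k=k_\perp/k_+\,,\qquad
y=\theta_l^2\,,\qquad w=\theta_k^2\ .
\]
Both processes are covered by $u=\bar n+\sigma n$, with $\sigma=1$ for
charm and $\sigma=0$ for DY production. The lowest order soft amplitude is
$T^bf(l_+)\psi_l$, where $\psi_l$ is the antiquark spinor. Its spin sum is
${\rm tr}(\sla l\,\sla n)=4l_+$, and
\begin{equation}
R\big|_{j=1}=\frac{2a_0\tau\,e^{\ep\gamma_E}}{\Gamma(1-\ep)}
\int_0^\infty dl_+\,dy\;(l_+^2y)^{-\ep}\,l_+^2f(l_+)^2\,
e^{-\tau l_+(1+y)}\ .
\label{born}
\end{equation}
If $J_k$ denotes the $k$-th order coefficient of $J^2$, this gives
\begin{equation}
r_{k1}=2J_k\,e^{-(k+1)\ep\gamma_E}\,\Gamma\big(-(k+1)\ep\big)\ .
\label{rk1}
\end{equation}

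The amplitude for an additional gluon of color $e$ is, in units of the
coupling,
\begin{equation}
T^eT^bf(l_+)\,j^\mu\,\psi_l+T^bT^ef(l_++k_+)
\bigg[\frac{n^\mu}{k_+-i0}
-\frac{(\sla l+\sla k)\gamma^\mu}{(l+k)^2+i0}\bigg]\psi_l\ ,
\end{equation}
where $j^\mu=u^\mu/(u\cdot k)-n^\mu/k_+$. The first term is the emission
from $U$ and the second that from $\Psi$. A gluon with both ends on $U$
cancels against $S_q^u$, and one with both ends on $\Psi$ is independent
of $u$. Only the exchange between $U$ and $\Psi$ contributes to
$\delta R$. Its color factor relative to (\ref{born}) is
$C_F-C_A/2=-1/2N_c$. For any current with $k\cdot j=0$, the spin sum which
replaces $4l_+$ is
\begin{equation}
{\cal N}[j]=2(2l_++k_+)\bigg[\frac{n\cdot j}{k_+}
-\frac{2\,l\cdot j}{(l+k)^2}\bigg]-\frac{2k^2\,n\cdot j}{(l+k)^2}\ .
\label{trace}
\end{equation}

For a real gluon $(l+k)^2=l_+k_+|\theta_k-\theta_l|^2$, so that
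\begin{equation}
{\cal N}[j]=\frac{4(2l_++k_+)}{k_+^2\,(w+\sigma)}
\bigg[1+\frac{w-y}{|\theta_k-\theta_l|^2}\bigg]\ .
\end{equation}
The azimuthal average of the bracket is $2\Theta(w-y)$. The coupling,
phase space and polarization sum supply $-a\,k_+dk_+dw$. The difference
between $\sigma=1$ and $\sigma=0$ is therefore
\begin{equation}
8a\,(2l_++k_+)\,\frac{dk_+}{k_+}\int_y^\infty\frac{dw}{w(1+w)}\;
e^{-\tau k_+(1+w)},\qquad k_+>0\ .
\label{real}
\end{equation}
It has no collinear divergence.

The virtual correction is twice the real part of
\begin{equation}
-\frac{ia}{2\pi^2}\int\frac{dk_+dk_-d^2k_\perp}{k^2+i0}\;f(l_++k_+)\;
{\cal N}[\delta j],\qquad
\delta j=-\frac{u}{u\cdot k-i0}\,\bigg|_{\sigma=0}^{\sigma=1}\ ,
\label{virt}
\end{equation}
times $f(l_+)$ from the other side of the cut. Here we have treated the
line $\bar n$ as outgoing, which is justified as follows. Reversing it
adds a term proportional to $2\pi i\,\delta(k_-)$ to the current. In that
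term the $k_+$ contour can be closed in the lower half plane, where $f$
and $1/(k_+-i0)$ are analytic. Only the antiquark pole contributes. It
lies at $l_++k_+>0$, where $f$ is real. The added term is thus
$i\,(2\pi i)^2$ times a real integral, and it drops out of the real part.

The $k_-$ integral in (\ref{virt}) converges also at $k_+=0$ and
$k_+=-l_+$, so it can be done by residues. For $k_+<-l_+$ all poles lie in
the upper half plane and it vanishes. For $k_+>-l_+$ we close the contour
above. The gluon pole contributes for $-l_+<k_+<0$, and gives (\ref{real})
continued to this interval, without the exponential. The eikonal pole
$k_-=-\sigma k_+$ gives, apart from the factors $f$,
\begin{equation}
4a\,dk_+\int\frac{d^2k_\perp}{\pi}\bigg[\frac{2l_++k_+}{k_+\Pi_1}
+\frac{(2l_++k_+)\,l_+(y+\sigma)}{\Pi_1\Pi_2}-\frac1{\Pi_2}\bigg]\ ,
\label{eik}
\end{equation}
where $\Pi_1=k_\perp^2+\sigma k_+^2$ and
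$\Pi_2=(k_\perp+l_\perp)^2+(l_++k_+)(\sigma k_+-yl_+)-i0$. One Feynman
parameter yields
\begin{equation}
{\rm Re}\int\frac{d^2k_\perp}{\pi\,\Pi_1\Pi_2}
=\frac{1}{l_+k_+(y+\sigma)}\,
\ln\bigg|\frac{\sigma(l_++k_+)}{\sigma k_+-yl_+}\bigg|\ .
\end{equation}
The ultraviolet divergence of (\ref{eik}) is independent of $\sigma$, and
$\ln\sigma$ cancels between its first two terms. The real part of the
difference is
\begin{equation}
-8a\,l_+\,\frac{dk_+}{k_+}\,\ln\Big|1-\frac{k_+}{y\,l_+}\Big|\ .
\end{equation}
No further contribution arises from $k\to0$ in $4-2\ep$ dimensions. In
that region the real part of the singular eikonal-pole term is odd under
$k\to-k$, while the gluon-pole term cancels the real emission point by
point under the same reflection. We may therefore set $\ep=0$ and use a
symmetric cut $|t|>t_0$ on $t=k_+/l_+$, with $t_0\to0$.

We insert these three terms into (\ref{born}) and integrate over $l_+$ at
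fixed $t$. With $\varphi(t)=[1+(1+t)^{-\eta}]/(1+t)$ the result is
\begin{align}
D(\eta,0)&=-\frac{2}{N_c}\,e^{-\eta\gamma_E}\,\Gamma(1-\eta)\,
(I_R+I_V)\ ,\label{DI}\\
I_R&=\int_0^\infty dy\int_y^\infty\frac{dw}{w(1+w)}
\int_{t_0}^\infty\frac{dt}{t}\,
\frac{(2+t)\,\varphi(t)}{[1+y+t(1+w)]^{1-\eta}}\ ,\nonumber\\
I_V&=\int_0^\infty\frac{dy}{(1+y)^{1-\eta}}
\int_{-1}^\infty\frac{dt}{t}\,\varphi(t)\nonumber\\
&\qquad\times\Big[(2+t)\,\Theta(-t_0-t)\ln\frac{1+y}{y}
-\ln\Big|1-\frac ty\Big|\,\Big]\ .\nonumber
\end{align}
The last bracket vanishes at $t=-1$. The sum $I_R+I_V$ converges like a
power at this and all other boundaries. Hence $D$ is regular at
$\eta=\ep=0$.

In $I_R$ we substitute $h=1/(1+y)$ and $r=(1+y)/(1+w)$, which gives
\begin{equation}
I_R=\int_0^1dr\,B(r)\int_0^1\frac{dh\;h^{-\eta}}{1-hr}\ ,\qquad
B=\int_{t_0}^\infty\frac{dt}{t}\,
\frac{(2+t)\,\varphi(t)}{(1+t/r)^{1-\eta}}\ .
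\end{equation}
To first order in $\eta$ the $h$ integral is
$[-\ln(1-r)+\eta\,\Li(r)]/r$. Partial fractions and
\[
\int_0^\infty\frac{dt\,\ln(1+t)}{(1+t)(r+t)}=\frac{\Li(1-r)}{1-r}
\]
lead to
\begin{align}
B={}&4\ln\frac r{t_0}+\frac{2r\ln r}{1-r}\nonumber\\
&+\eta\Big\{2\zeta_2+2\,\Li(1-r)
-\frac{r}{1-r}\big[\Li(1-r)+\ln^2r\big]\Big\}\ .
\end{align}
The $r$ integrals follow by series expansion. The two which involve double
sums are
\[
\int_0^1dr\,\frac{\ln r\;\Li(r)}{1-r}=-\frac34\,\zeta_4\ ,\qquad
\int_0^1dr\,\frac{\ln^2r\,\ln(1-r)}{1-r}=-\frac12\,\zeta_4\ .
\]
At order $\eta$ the correction to $B$ contributes $5\zeta_4$, and the
correction to the $h$ integral contributes
$-4\zeta_3\ln t_0-\frac{11}2\zeta_4$. Thus
\begin{equation}
I_R=-4(\zeta_2+\eta\zeta_3)\ln t_0-6\zeta_3-\tfrac12\,\eta\,\zeta_4
+{\cal O}(\eta^2)\ .
\label{IR}
\end{equation}

With $s=1+t$ the virtual part is
$I_V=\int_0^1dh\,h^{-1-\eta}\,[V(0)+V(\eta)]$, where
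\begin{equation}
V(\eta)=\int_0^\infty\frac{ds\;s^{-1-\eta}}{s-1}
\Big[(1+s)\,\ell_0\,\Theta(1-t_0-s)
-\ln\Big|\frac{1-hs}{1-h}\Big|\,\Big]
\end{equation}
and $\ell_k=\int_0^hdh'\,\ln^kh'/(1-h')$. For $-1<\eta<0$ the two terms
can be integrated separately, the second after differentiation with
respect to $h$:
\begin{align}
V(\eta)&=\ell_0\Big[\frac1\eta+2\ln t_0+2\psi(1-\eta)-2\psi(1)\Big]
-\pi\cot(\pi\eta)\int_0^h\frac{dh'\;h'^{\,\eta}}{1-h'}\nonumber\\
&=2\ell_0\ln t_0-\ell_1-\tfrac12\,\eta\,\ell_2+{\cal O}(\eta^2)\ .
\end{align}
Interchanging the $h$ and $h'$ integrations gives
\begin{equation}
I_V=4(\zeta_2+\eta\zeta_3)\ln t_0+4\zeta_3+3\,\eta\,\zeta_4
+{\cal O}(\eta^2)\ .
\end{equation}
The cut cancels against (\ref{IR}), leaving
$I_R+I_V=-2\zeta_3+\frac52\eta\zeta_4+{\cal O}(\eta^2)$. With (\ref{DI})
this proves (\ref{D}).

It remains to derive (\ref{r12}) and Table 1. Write $R=\sum_nx_1^nR_n$ and
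$p=\sum_na^np_n$, and let $G_n$ be $\beta_{n-1}$ minus the coefficient of
$a^n$ in $P_{gg}-P_{qq}$. Expanding (\ref{mf}) at $\mu=\mu_1$, with
$p_1=2$, one has
\begin{align}
R_1={}&\rho_1-\frac2\ep\ ,\qquad
R_2=\rho_2-\frac{p_2}{2\ep}+\frac{G_1}{\ep}\Big(\rho_1-\frac1\ep\Big)\ ,
\nonumber\\
R_3={}&\rho_3-\frac{p_3}{3\ep}
+\frac{G_1+\beta_0}{\ep}\Big(\rho_2-\frac{p_2}{3\ep}\Big)\nonumber\\
&+\Big[\frac{G_1(G_1+\beta_0)}{2\ep^2}+\frac{G_2}{2\ep}\Big]
\Big(\rho_1-\frac2{3\ep}\Big)\ ,
\label{Rn}
\end{align}
where the $\rho_n$ include their positive powers of $\ep$. With
$K=(\frac43-2\zeta_2)C_A+\frac53\beta_0$, the large-$N$ limits of the
splitting functions \cite{vmv} are
\begin{align}
G_1={}&4CL+3C_F\ ,\nonumber\\
G_2={}&4CKL+C_F^2(\tfrac32-12\zeta_2+24\zeta_3)
+C_FC_A(1-12\zeta_3)\nonumber\\
&-C_A^2(3+12\zeta_3)+\beta_0\big[C_A+C_F(\tfrac12+4\zeta_2)\big]\ ,
\nonumber\\
p_2={}&-4CL^2+10C_F+4C_A-4\zeta_2C_F\ ,\nonumber\\
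p_3={}&\tfrac43C^2L^4+\tfrac23C(\beta_0-3C_F)L^3
-4C(7C_F-2\zeta_2C_A+K)L^2\nonumber\\
&+\Big[\tfrac{38}9C_A^2-\tfrac{290}9C_AC_F+34C_F^2
+\tfrac19\beta_0(76C_A-94C_F)\nonumber\\
&\quad+2\zeta_2(C_A+C_F)(3C_F-\beta_0)
+\tfrac{16}3\zeta_3\,C\,(22C_F-13C_A)\Big]L+{\rm const}\ .
\end{align}
The form (\ref{reg}) implies
\begin{gather}
R_1=r_{01}\,e^{\ep L}\ ,\qquad
(\partial_L-2\ep)R_2=-\ep\,r_{11}\,e^{\ep L}\ ,\nonumber\\
(\partial_L-2\ep)(\partial_L-3\ep)R_3=2\ep^2\,r_{21}\,e^{\ep L}\ .
\label{ode}
\end{gather}
The right-hand sides are known from (\ref{rk1}), (\ref{jet}) and the
two-loop term of $J$ in eqs.\ (2.6) and (2.7) of \cite{lnsw}.

The first equation in (\ref{ode}) gives $\rho_1$ to all orders in $\ep$.
The second gives $\rho_2$, including its $L$-dependent ${\cal O}(\ep)$
terms, once its value at $L=\ep=0$ is specified. For DY production this
value is $-10C_F-4C_A-\frac23\zeta_3(23C_A-44C_F)$ \cite{hnm}, and adding
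$d_2=4\zeta_3(C_A-2C_F)$ yields (\ref{r12}). The $\ep^0$ term of the third
equation then gives $\partial_L^2\rho_3$. The constant in $p_3$ and the
${\cal O}(\ep)$ constant in $\rho_2$ do not enter it. This produces the
entries $k=2,\dots,5$ of Table 1. The entry $k=1$ is (\ref{main}) with
(\ref{d23}).

\bigskip
\noindent
Table 1. Coefficients $\rho_{3,k}$ of $L^k$ in $\rho_3$ of eq.\ (\ref{c3}),
at $\mu=\mu_1$\\[1mm]
{\renewcommand{\arraystretch}{1.6}
\begin{tabular}{cl}
\hline\hline
$k$ & $\rho_{3,k}$\\ \hline
5 & $-\frac23\,C^2$\\
4 & $-\frac1{18}\,C\,(39C_F+7\beta_0)$\\
3 & $-C\big[\frac4{27}(6C_F+23C_A+10\beta_0)
     +\frac49\zeta_2(17C_A-23C_F)\big]-C_F(3C_F+\beta_0)$\\
2 & $-\frac{283}{27}C_A^2+\frac{598}{27}C_AC_F-\frac{217}6C_F^2
     +\frac1{54}\beta_0(25C_F-412C_A)$\\
  & $+\,\zeta_2\big[23C_F^2-13C_AC_F+\frac13\beta_0(C_A+C_F)\big]
     +\frac{16}3\zeta_3\,C\,(5C_A-3C_F)$\\
1 & $\rho^\DY_{3,1}+\frac4{N_c}\big[(\beta_0+3C_F)\zeta_3
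     -5\,C\,\zeta_4\big]$\\
\hline\hline
\end{tabular}}

\end{document}
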